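\documentclass[a4paper,aps,nofootinbib,amsmath,amssymb,amsfonts]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bO}{\bar{\Omega}}
\newcommand{\bL}{\bar{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Yukawa modes and the conservative self-force: closed-form ISCO shift and spin precession in extended theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many extended theories of gravity add to the Newtonian potential a Yukawa term of strength $\alpha$ and range $\lambda$, carried by a massive field of spin 0 or spin 2. We derive the first-order self-force and self-torque that such a field exerts on a point mass $m$, on any geodesic of any globally hyperbolic vacuum spacetime, when $\lambda$ is small compared with the curvature scale. Both are local and conservative to all orders in $\lambda$, and both begin at order $\lambda^3$. The force follows from the tidal Lagrangian $\alpha m^2\lambda^3(3E^2-2B^2)/240$ for spin 0 and $\alpha m^2\lambda^3(63E^2+13B^2)/240$ for spin 2. We obtain in closed form the resulting shifts of the ISCO frequency and of the spin-precession rate around a Kerr black hole of mass $M$ and any subextremal spin. They correct the self-force results of General Relativity at relative order $\alpha(\lambda/M)^3$, and replace earlier estimates of relative order $\alpha$ based on a rescaled gravitational constant.
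\end{abstract}

\maketitle

\section*{Introduction}

LISA is expected to follow stellar-mass bodies through many thousands of orbits around massive black holes (BHs) \cite{LISA}. These extreme-mass-ratio inspirals (EMRIs) are modelled by an expansion in the mass ratio $\eta\equiv m/M$, whose first correction to geodesic motion is the gravitational self-force (GSF) \cite{BarackPound,PPV}. In General Relativity (GR), two standard measures of its conservative part are the frequency shift of the innermost stable circular orbit (ISCO) \cite{BarackSago} and the shift of the spin-precession rate \cite{Dolan}.

Ventriglia \cite{Ventriglia} proposed these two quantities as tests of Extended Theories of Gravity (ETGs) with weak-field potential $-(m/r)(1+\alpha e^{-r/\lambda})$. That work estimated them by substituting $G\to G(1+\alpha)$ in the GR results, which turns the Schwarzschild ISCO shift $0.2512\,\eta$ into $0.2512\,\eta/(1+\alpha)$. The substitution is an ansatz, and it is blind to the range and the spin of the new field.

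More is known when the new field is a massless scalar. Its ISCO shift has been computed numerically in Schwarzschild \cite{DiazRivera} and in Kerr \cite{WarburtonBarack}. The scalar-tensor (ST) self-force has been formulated in general \cite{Zimmerman,Spiers}, although a recent waveform model still omits its conservative part \cite{Barsanti26}. For massive fields, EMRI studies have concentrated on fluxes \cite{Barsanti23,Zi}. In quadratic gravity, the additional emission from a plunging particle was found to be exponentially small at short range \cite{Antoniou}.

The work closest to ours concerns the large-mass limit of a scalar field. Rosenthal \cite{Rosenthal} obtained the terms of the self-force that survive as $\lambda\to0$, assuming that the distant past does not contribute. Popov \cite{Popov} found the $O(\lambda)$ self-potential of a static charge. Neither term gives a force on a freely falling body in vacuum. Expansions of the tail in local curvature are also known for massless fields \cite{AFO,OttewillWardell}, where they capture only the recent part of the history.

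Here we show that, for a short-range field, the local expansion is the whole self-force to every order in $\lambda$. We compute the first non-vanishing force and torque for spin 0 and for spin 2, Eqs.~\eqref{eq:action} and \eqref{eq:torque}. We then derive both benchmarks in Kerr, Eqs.~\eqref{eq:isco} and \eqref{eq:psi}. To our knowledge, these results are new.

Section~\ref{sec:GSF} fixes the equations of motion and our conventions. Section~\ref{sec:ETG} introduces the Yukawa modes and derives their force and torque. Section~\ref{sec:cons} treats circular orbits, and Sec.~\ref{sec:det} the size of the effects. We use $G=c=1$, signature $(-+++)$ and $[\nabla_\mu,\nabla_\nu]v^\rho=R^\rho{}_{\sigma\mu\nu}v^\sigma$.

\section{Gravitational self-force and self-torque\label{sec:GSF}}

Let $\gamma$ be a timelike geodesic $z(\tau)$ of a vacuum metric $g_{\mu\nu}$, with four-velocity $u$ and a right-handed parallel triad $e_i$. Latin indices refer to the triad and the index $0$ denotes contraction with $u$. Covariant derivatives are taken before projecting. A dot stands for $\nabla_0$ and a bar index $|k$ for $\nabla_k$.

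At first order in $m$, the body follows a geodesic of $g+h^\R$, where $h^\R$ is the Detweiler--Whiting regular part of its field \cite{DW,PPV}. A small spin $S$ is parallel-transported in the same metric \cite{Dolan}. We adopt this standard prescription, with $h$ the perturbation of the metric to which the body couples. For the motion in ST gravity, it is the prescription of \cite{Zimmerman}.

The vector $\hat S^\mu=S^\mu+\frac12h^{\R\,\mu}{}_\nu S^\nu$ then obeys $D\hat S_\mu/\dd\tau=\nabla_{[\mu}h^\R_{\nu]0}\hat S^\nu$. Hence the acceleration $f_i$, and the angular velocity $\omega_k$ of the spin relative to a Fermi--Walker frame of $g$, are
\begin{equation}
f_i=\tfrac12\nabla_ih^\R_{00}-\dot h^\R_{0i},\qquad
\omega_k=-\tfrac12\epsilon_{kij}\nabla_ih^\R_{j0}.
\label{eq:eom}
\end{equation}

We describe the curvature by the symmetric trace-free tidal tensors $E_{ij}$ and $B_{ij}$:
\begin{equation}
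R_{i0j0}=E_{ij},\qquad R_{ijk0}=\epsilon_{ijl}B_{lk},\qquad R_{ijkl}=-\epsilon_{ijp}\epsilon_{klq}E_{pq}.
\label{eq:EB}
\end{equation}
With $E^2\equiv E_{ij}E_{ij}$ and $B^2\equiv B_{ij}B_{ij}$, the Kretschmann scalar is $K=8(E^2-B^2)$, and $R_{\mu\rho\sigma\kappa}R_\nu{}^{\rho\sigma\kappa}=Kg_{\mu\nu}/4$. The Bianchi identities read
\begin{equation}
E_{ij|j}=B_{ij|j}=0,\qquad \epsilon_{ipq}E_{qj|p}=-\dot B_{ij},\qquad \epsilon_{ipq}B_{qj|p}=\dot E_{ij}.
\label{eq:bianchi}
\end{equation}
The torque will involve four axial vectors,
\begin{equation}
U_k=\epsilon_{kij}E_{il}\dot E_{lj},\quad V_k=\epsilon_{kij}B_{il}\dot B_{lj},\quad
P_k=B_{ij}E_{ij|k},\quad N_k=E_{ij}B_{ij|k}.
\end{equation}
By Eq.~\eqref{eq:bianchi}, the other contractions of this type are
\begin{equation}
B_{ij}E_{kj|i}=P_k+V_k,\qquad E_{ij}B_{kj|i}=N_k-U_k.
\label{eq:other}
\end{equation}

We assign \emph{weight} 2 to the Riemann tensor and weight 1 to each derivative acting on it. Under rotations, $E$, $B$ and their first derivatives contain only multipoles 2 and 3. Therefore \emph{the curvature provides no spatial vector of weight at most 3}. At weight 4 the only vector is $\epsilon_{ijk}E_{jl}B_{lk}$, which is polar.

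\section{Extended Theories of Gravity\label{sec:ETG}}

\subsection{Self-force in scalar-tensor and quadratic gravity}

Let $\delta_\gamma=\int\delta_4(x,z(\tau))\,\dd\tau$. Define a scalar $\phi$ and a symmetric tensor $X$ as the retarded solutions of
\begin{equation}
(\Box-\lambda^{-2})\phi=-4\pi\delta_\gamma,\qquad
(\Box+Q-\lambda^{-2})X_{\mu\nu}=-4\pi u_\mu u_\nu\delta_\gamma,
\label{eq:fields}
\end{equation}
where $(QX)_{\mu\nu}=2R_{\mu\rho\nu\sigma}X^{\rho\sigma}$. In vacuum, the trace and the divergence of $(\Box+Q)X$ are $\Box$ acting on the trace and the divergence of $X$. Thus $X^\mu{}_\mu=-\phi$ and $\nabla^\mu X_{\mu\nu}=0$. By a \emph{Yukawa mode} of strength $\alpha$ and range $\lambda$ we mean
\begin{equation}
h^{(0)}_{\mu\nu}=-2\alpha m\,\phi\,g_{\mu\nu}\quad\text{(spin 0)},\qquad
h^{(2)}_{\mu\nu}=\alpha m\,(3X_{\mu\nu}+\phi\,g_{\mu\nu})\quad\text{(spin 2)}.
\label{eq:modes}
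\end{equation}
In flat spacetime both give $h_{00}=2\alpha m\,e^{-r/\lambda}/r$. We consider theories in which the field of the body is the GR perturbation $h^{\rm GR}$ plus finitely many such modes. Since Eq.~\eqref{eq:eom} is linear, their effects add.

ST gravity is of this kind on a vacuum background with constant scalar field, because the metric and scalar perturbations then decouple \cite{Zimmerman}. A body of scalar charge $q$ carries one spin-0 mode with $\alpha=q^2/m^2$. Metric $f(R)$ gravity has $\alpha=1/3$ for an unscreened, weakly self-gravitating body. Note that $\alpha$ is a property of the small body. It vanishes for a BH without hair \cite{SotiriouFaraoni}.

Quadratic gravity, with Lagrangian $R+\frac16\lambda_0^2R^2-\frac12\lambda_2^2C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}$ and a minimally coupled particle, has a spin-0 mode with $(\alpha,\lambda)=(\frac13,\lambda_0)$ and a spin-2 mode with $(-\frac43,\lambda_2)$. This decomposition is well known \cite{Stelle,Antoniou}, and we verify its normalisation on a curved background. With $\G$ the linearised Einstein operator, the field equation is
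\begin{equation}
\G\Big[h+2\lambda_2^2\big(\G h-\tfrac13g\tr\G h\big)-\tfrac13\lambda_0^2\,g\tr\G h\Big]=8\pi m\,u\otimes u\,\delta_\gamma.
\label{eq:quad}
\end{equation}
One has $\G[g\phi]=g\Box\phi-\nabla\nabla\phi$ and $2\G X=-(\Box+Q)X-\G[g\phi]$. Write $\phi_0$ and $\phi_2$ for the scalars of range $\lambda_0$ and $\lambda_2$. For $h=h^{\rm GR}+h^{(0)}+h^{(2)}$ it follows that
\[
\G h=\frac{2m}{\lambda_2^2}X+\frac{2m}{3}\,\G\big[g(\phi_2-\phi_0)\big],\qquad \tr\G h=-\frac{2m}{\lambda_0^2}\phi_0.
\]
The bracket in Eq.~\eqref{eq:quad} is then $h^{\rm GR}-\frac43m\lambda_2^2\nabla\nabla(\phi_2-\phi_0)$. The second term is pure gauge, so the equation holds.

\subsection{Short-range expansion\label{sub:exp}}

We treat the two equations \eqref{eq:fields} together. The field is denoted by $\Psi$ and its source by $e\,\delta_\gamma$, with $e=1$ and $Q=0$ for $\phi$, and $e=u\otimes u$ for $X$.

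The spacetime is assumed smooth and globally hyperbolic. To exclude free massive waves, we switch the source on with a smooth function of $\tau$ that does not depend on $\lambda$. We evaluate the field on a compact interval of $\tau$ after the switch-on has ended. The symbol $O(\lambda^\infty)$ denotes a quantity that vanishes faster than any power as $\lambda\to0$.

\emph{The distant past.} We use Hadamard's method of descent. Let $j$ be the source multiplied by any smooth, compactly supported function of $\tau$. Add a flat spatial dimension $x_5$, and let $\Psi_5$ be the retarded solution of
\[
(\Box+Q+\partial_5^2)\Psi_5=-4\pi j\,\delta(x_5).
\]
This problem does not contain $\lambda$. For $x$ in a compact set, causality confines $\Psi_5$ to a bounded range of $x_5$. The retarded four-dimensional field of $j$ is $\int e^{-ix_5/\lambda}\Psi_5\,\dd x_5$.

The five-dimensional source is a smooth density on a timelike curve, so its wavefront set contains only spacelike covectors. Away from the source, the wavefront set of $\Psi_5$ contains only null covectors. By propagation of singularities \cite{DH}, any such covector extends along a whole null geodesic, since it never meets the wavefront set of the source. In the past, that geodesic leaves the support of the retarded solution. Hence $\Psi_5$ is smooth away from the support of its source.

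The Fourier transform of a smooth, compactly supported function decays faster than any power. Therefore \emph{the field of $j$ and all its derivatives are $O(\lambda^\infty)$ outside the support of $j$}, locally uniformly. For our sources this proves the assumption made in \cite{Rosenthal}, even when light rays return to the worldline. It also shows that the choice of switch-on, and the violation of $\nabla^\mu X_{\mu\nu}=0$ that it causes, have only $O(\lambda^\infty)$ effects at later times.

\emph{The recent past.} We may now cut the source off smoothly inside a small convex neighbourhood of $z(\tau)$. On a vacuum geodesic the regular field is given by the tail of the retarded Green function $G$ \cite{PPV,Zimmerman}:
\begin{equation}
\Psi^\R=\int_{0^+}G\big(z(\tau),z(\tau-s)\big)e\,\dd s,\qquad
\nabla_i\Psi^\R=\Psi_i^{\rm loc}+\int_{0^+}\nabla_iG\big(z(\tau),z(\tau-s)\big)e\,\dd s.
\label{eq:tail}
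\end{equation}
The cut-off is implicit. The local term is zero for $\phi$ and $-u_{(\mu}E_{\nu)i}$ for $X$. The field mass enters the local part of the gradient only along $u$.

Let $A_n(x,x')$ be the Hadamard coefficients of $\Box+Q$, normalised as heat-kernel coefficients and including the van Vleck factor. They are also those of $\Box+Q+\partial_5^2$. With $s$ the proper time from $x'$ to $x$, the five-dimensional Green function has the expansion
\[
G_5\sim\sum_{n\ge0}A_n\,\frac{(s^2-x_5^2)_+^{\,n-3/2}}{2^{2n-1}\sqrt\pi\,\Gamma(n-\frac12)}.
\]
Precisely, for every $k$ a sufficiently long partial sum differs from $G_5$ by a $C^k$ function of both points \cite[Sec.~2.5]{BGP}. This remainder vanishes outside the light cone, so its Fourier transform in $x_5$ is $O(\lambda^k)$, with one power lost for each derivative. For $s>0$ we obtain
\[
G\sim\sum_{n\ge0}A_n\,k_n(s),\qquad k_n(s)=\tfrac12\,(\lambda s/2)^{n-1}J_{n-1}(s/\lambda),
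\]
with uniform remainders of arbitrarily high order in $\lambda$. This is the Bessel series used in \cite{Rosenthal}. On $\gamma$ we have $\nabla_is=0$, so the gradient in Eq.~\eqref{eq:tail} acts only on $A_n$.

For smooth, compactly supported $F$ on $[0,\infty)$ with Taylor coefficients $F_l$, the standard expansion of Hankel transforms \cite{Wong} gives
\[
\int_0^\infty Fk_n\,\dd s\sim\sum_{l\ge0}F_l\,I_{nl},\qquad
I_{nl}=2^{l-1}\lambda^{2n+l-1}\,\frac{\Gamma\big(n+\frac{l-1}{2}\big)}{\Gamma\big(\frac{1-l}{2}\big)}.
\]
All moments with odd $l$ vanish, except $I_{01}=-1$. That term cancels $\Psi^{\rm loc}_i$, because $\nabla_iA_0\,e=s\Psi_i^{\rm loc}+O(s^2)$. Writing $[A_n]_l$ for the coefficient of $s^l$ in $A_n(z(\tau),z(\tau-s))e$, we find
\begin{equation}
\Psi^\R=-\frac{[A_0]_0}{\lambda}+\lambda\Big(\tfrac12[A_1]_0-[A_0]_2\Big)
+\lambda^3\Big(3[A_0]_4-\tfrac12[A_1]_2+\tfrac14[A_2]_0\Big)+O(\lambda^5).
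\label{eq:master}
\end{equation}
The same formula with $A_n\to\nabla_iA_n$ gives $\nabla_i\Psi^\R$. Both series continue to all orders in odd powers of $\lambda$, and may be differentiated in $\tau$.

Only even powers of $s$ enter, so the advanced field has the same expansion. The dissipative self-force is therefore $O(\lambda^\infty)$. Moreover, the coefficient of $\lambda^{2n-1}$ in $f_i$ or $\omega_k$ is a vector of weight $2n+1$. By the last paragraph of Sec.~\ref{sec:GSF}, both vanish below order $\lambda^3$.

\subsection{Effective tidal action}

Let $x^\mu$ be normal coordinates about $x'$, and use a frame that is parallel along rays from $x'$. An index $x$ denotes contraction with $x^\mu$. Let $\F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$, regarded as a matrix acting on $\Psi$. In vacuum $\nabla^\mu\F_{\mu\nu}=0$, and the known coefficients \cite{DeWitt,BV} reduce, through weight 4, to
\begin{align*}
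A_0&=1+\tfrac1{360}R_{\mu x\nu x}R^\mu{}_x{}^\nu{}_x,\\
A_1&=Q+\tfrac12\nabla_xQ+\tfrac16\nabla_x^2Q+\tfrac1{12}\F_{x\mu}\F_x{}^\mu+\tfrac1{720}Kx^2,\\
A_2&=\tfrac12Q^2+\tfrac16\Box Q+\tfrac1{12}\F_{\mu\nu}\F^{\mu\nu}+\tfrac1{180}K.
\end{align*}
Set $x=su$. For the scalar, Eq.~\eqref{eq:master} gives
\begin{equation}
\phi^\R=-\frac1\lambda+\lambda^3\Big(\frac{E^2}{120}+\frac{K}{1440}+\frac{K}{720}\Big)+O(\lambda^5)
=-\frac1\lambda+\lambda^3\Big(\frac{E^2}{40}-\frac{B^2}{60}\Big)+O(\lambda^5).
\label{eq:phiR}
\end{equation}
For $X_{00}$, the terms linear in $Q$ vanish by the antisymmetry of the Riemann tensor. The others are
\[
(Q^2e)_{00}=4E^2,\qquad(\F_{0\mu}\F_0{}^\mu e)_{00}=2E^2,\qquad(\F_{\mu\nu}\F^{\mu\nu}e)_{00}=-K/2.
\]
They add $\lambda^3(E^2/2-E^2/12-K/96)$ to Eq.~\eqref{eq:phiR}, so that
\begin{equation}
X^\R_{00}=-\frac1\lambda+\lambda^3\Big(\frac{43E^2}{120}+\frac{B^2}{15}\Big)+O(\lambda^5).
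\label{eq:XR}
\end{equation}

These values determine the force. For fixed small $s$, consider the worldline functional
\[
\mathcal S_n(s)=\int e(\tau)\cdot A_n\big(z(\tau),z(\tau-s)\big)\,e(\tau-s)\,\dd\tau.
\]
Displace $\gamma$ by a compactly supported normal vector $\delta z^i$, which preserves proper time to first order. Varying the first point gives $\int\delta z^i\,\mathcal W_i(\tau,s)\,\dd\tau$. Here $\mathcal W_i=\nabla_iA_n$ for the scalar, and $\mathcal W_i=\nabla_i(A_ne)_{00}-2\partial_\tau(A_ne)_{0i}$ for the tensor. These are the combinations that make up $2f_i$ in Eq.~\eqref{eq:eom}.

The Hadamard coefficients of a formally self-adjoint operator are symmetric under exchange of their two points \cite{Symmetry}. Varying the second point therefore gives $\mathcal W_i(\tau,-s)$. Since only even powers of $s$ enter Eq.~\eqref{eq:master}, $f_i$ is the variational derivative of $\frac14\int h^\R_{00}\,\dd\tau$, where this integral is defined off $\gamma$ by inserting the $\mathcal S_n$ in Eq.~\eqref{eq:master}.

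Off $\gamma$, the $\lambda^3$ term of the integrand also contains the acceleration and its derivatives. Terms at least quadratic in these have zero first variation on $\gamma$. A linear term would need a curvature vector of weight at most 3, and none exists. We may thus use Eqs.~\eqref{eq:phiR} and \eqref{eq:XR} as they stand. Their constant terms renormalise $m$ and exert no force on a geodesic. Up to $O(\lambda^5)$, the force of a Yukawa mode follows from
\begin{equation}
\boxed{\;\mathcal S=-m\int(1-\ell)\,\dd\tau,\qquad
\ell=\frac{\alpha m\lambda^3}{240}\times
\begin{cases}3E^2-2B^2&\text{(spin 0)},\\ 63E^2+13B^2&\text{(spin 2)}.\end{cases}\;}
\label{eq:action}
\end{equation}
This has the form of the action of a tidally deformable body \cite{BDF}. What is deformed here is the Yukawa cloud around the point mass.

\subsection{Self-torque of the massive modes}

A perturbation proportional to $g_{\mu\nu}$ has $\nabla_ih_{j0}=0$, so a spin-0 mode exerts no torque, whatever its range. For spin 2, Eq.~\eqref{eq:eom} gives
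\[
\omega_k=-\tfrac32\alpha m\lambda^3C_k+O(\lambda^5),
\]
where $C_k$ is the $\lambda^3$ coefficient of $\epsilon_{kij}\nabla_iX^\R_{j0}$. We need the $A_n$ at weight 5. No axial vector of lower weight exists, so it does not matter at which end of the geodesic segment the curvature is evaluated.

For a matrix $\mathsf M$ write $\langle\mathsf M\rangle_j=(\mathsf Me)_{j0}$. Let $Y,Y'$ be Lorentz generators, such as components of $\F$ or $\nabla\F$. Let $Q,Q'$ be built from tensors $R,R'$ with the Riemann symmetries. Direct evaluation on $e=u\otimes u$ gives
\begin{gather}
\langle1\rangle_j=\langle Q\rangle_j=0,\qquad\langle Y\rangle_j=-(Yu)_j,\qquad\langle YY'\rangle_j=-(YY'u)_j,\nonumber\\
\langle YQ\rangle_j=-2R_{j0l0}(Yu)_l,\qquad\langle QQ'\rangle_j=4R_{jp0l}R'_{p0l0}.
\label{eq:rules}
\end{gather}
We may therefore discard multiples of the identity, and terms whose only matrix factor is one $Q$ or a derivative of it. In particular, the van Vleck factor can be dropped, since it departs from 1 only at weight 4. We write $\simeq$ for equality of the weight-5 parts up to such terms.

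In the radial frame $\nabla_\mu=\partial_\mu+\Gamma_\mu$, with $\Gamma_\mu=\frac12\F_{x\mu}+\frac13\nabla_x\F_{x\mu}+\dots$ The transport equations are
\begin{equation}
(n+x\cdot\partial)A_n=(\Box_{\rm sc}+2\Gamma^\mu\partial_\mu+Q+W)A_{n-1},\qquad W=\Gamma^\mu\Gamma_\mu+\dv\Gamma,
\label{eq:transport}
\end{equation}
where $\Box_{\rm sc}$ is the scalar wave operator. To find $\dv\Gamma$, take the divergence of the radial-gauge identity $(\mathcal L_x\Gamma)_\mu=\F_{x\mu}(x)$. Using $\nabla^\mu\F_{\mu\nu}=0$ and $\nabla_\mu x_\nu=g_{\mu\nu}-\frac13R_{\mu x\nu x}+\dots$, we get through weight 5
\[
(2+x\cdot\partial)\dv\Gamma=\tfrac23R^\mu{}_x{}^\nu{}_x\,\partial_\mu\Gamma_\nu-[\Gamma^\mu,\F_{x\mu}(x)].
\]
Hence $W=\frac14\F_{x\mu}\F_x{}^\mu+W_3+\dots$, with the cubic term
\begin{equation}
W_3=\tfrac16\{\F_{x\mu},\nabla_x\F_x{}^\mu\}-\tfrac1{30}[\F_{x\mu},\nabla_x\F_x{}^\mu]
+\tfrac2{45}R^\mu{}_x{}^\nu{}_x\nabla_\mu\F_{x\nu}.
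\label{eq:W3}
\end{equation}
By Eq.~\eqref{eq:transport}, $A_1$ acquires the term $W_3/4$. With $\partial^2$ the flat wave operator,
\begin{align}
\nabla_iA_1&\simeq\tfrac14\partial_iW_3+\tfrac14\F_{xi}\nabla_xQ+\tfrac13(\nabla_x\F_{xi})Q,\label{eq:dA1}\\
\nabla_iA_2&\simeq\tfrac1{12}\partial_i\partial^2W_3+\tfrac16\F_{i\mu}\nabla^\mu Q+\tfrac13(\nabla_iQ)Q+\tfrac16Q\nabla_iQ.\label{eq:dA2}
\end{align}
There are three contributions to $C$.

\emph{First}, $\nabla_iA_0\simeq\Gamma(e_i)$. Let $\mathsf J(s)$ be the Jacobi matrix, with $\mathsf J''=-E\mathsf J$, $\mathsf J(0)=0$ and $\mathsf J'(0)=1$. Integrating the curvature along the ray gives
\[
\langle\Gamma(e_i)\rangle_j=\Big[\Big(\int_0^sE\mathsf J\,\dd s'\Big)\mathsf J^{-1}\Big]_{ji}=\big[\mathsf J^{-1}-\mathsf J'\mathsf J^{-1}\big]_{ji}.
\]
The matrix $\mathsf J'\mathsf J^{-1}$ is symmetric. The first non-symmetric term of $\mathsf J$ is $s^6(E\dot E+2\dot EE)/360$, so the antisymmetric part of $\mathsf J^{-1}$ begins with $s^4[E,\dot E]/720$. With the factor 3 of Eq.~\eqref{eq:master},
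\begin{equation}
C^{\rm I}=-U/120.
\label{eq:C1}
\end{equation}

\emph{Second}, we take the terms containing $Q$. By Eq.~\eqref{eq:rules}, those of Eq.~\eqref{eq:dA1} equal $s^2(\frac12E\dot E+\frac23\dot EE)_{ij}$ and contribute $U/12$. For those of Eq.~\eqref{eq:dA2}, Eqs.~\eqref{eq:EB}--\eqref{eq:other} give
\begin{gather}
\epsilon_{kij}R_{l0i\mu}\nabla^\mu R_{j0l0}=-(U+P)_k,\nonumber\\
\epsilon_{kij}(\nabla_iR_{jp0l})E_{pl}=(N-U)_k,\qquad
\epsilon_{kij}R_{jp0l}E_{pl|i}=-(P+V)_k.
\label{eq:contr}
\end{gather}
Altogether,
\begin{equation}
C^{\rm II}=\frac U{12}+\frac14\Big[\frac13(U+P)+\frac43(N-U)-\frac23(P+V)\Big]=\frac{4N-P-2U-2V}{12}.
\label{eq:C2}
\end{equation}

\emph{Third}, let $w_j(x)=(W_3u)_j$ and $(\curl w)_k=\epsilon_{kij}\partial_iw_j|_{x=u}$. The remaining terms give
\[
C^{\rm III}=\tfrac18\curl w-\tfrac1{48}\curl\partial^2w.
\]
We split $w=\frac16w^{(1)}-\frac1{30}w^{(2)}+\frac2{45}w^{(3)}$ as in Eq.~\eqref{eq:W3}.

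The anticommutator is $w^{(1)}_j=-\frac12\nabla_x\mathcal T_{j0xx}$, where $\mathcal T$ is the Bel--Robinson tensor and $\mathcal T_{j000}=2R_{jp0l}E_{pl}$. This tensor is symmetric, trace-free and conserved. With Eq.~\eqref{eq:contr},
\[
\curl w^{(1)}=U+V+P-N,\qquad\partial^2w^{(1)}=0.
\]

In the commutator, the self-dual and anti-self-dual parts of $\F$ commute with each other. Two-forms $F,F'$ of equal duality obey $F_{x\mu}F'_x{}^\mu=\frac14x^2F_{\mu\nu}F'^{\mu\nu}$. Hence $w^{(2)}_j=-x^2\epsilon_{jlp}(B_{pq}\nabla_xE_{lq}+E_{pq}\nabla_xB_{lq})$, and
\[
\curl w^{(2)}=V-U+P+N,\qquad\curl\partial^2w^{(2)}=-12\,(V-U+P+N).
\]

The last piece is $w^{(3)}_j=R^\mu{}_x{}^\nu{}_x\nabla_\mu R_{j0x\nu}$. At $x=u$, using the cyclic identity in the second line,
\begin{align*}
\partial_iw_j^{(3)}&=-E_{il}\dot E_{jl}-(\epsilon_{piq}B_{ql}+\epsilon_{liq}B_{qp})E_{jl|p}+\epsilon_{ilq}E_{pl}B_{qj|p},\\
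\partial_i\partial^2w_j^{(3)}&=3R_i{}^{\mu\nu\rho}\nabla_\mu R_{j0\nu\rho}
=6\big[E_{il}\dot E_{jl}-B_{il}\dot B_{jl}-\epsilon_{ilp}(B_{pq}E_{jq|l}+E_{pq}B_{jq|l})\big].
\end{align*}
Thus $\curl w^{(3)}=N-2U-V-2P$ and $\curl\partial^2w^{(3)}=6(U-V+P+N)$. The three pieces give
\begin{equation}
C^{\rm III}=\frac{U+V+P-N}{48}-\frac{V-U+P+N}{80}-\frac{U+P}{60}.
\label{eq:C3}
\end{equation}

The sum of Eqs.~\eqref{eq:C1}, \eqref{eq:C2} and \eqref{eq:C3} is $C=-[19(U+V)+11P-36N]/120$. A spin-2 mode therefore turns the spin with angular velocity
\begin{equation}
\boxed{\;\omega_k=\frac{\alpha m\lambda^3}{80}\big[19(U_k+V_k)+11P_k-36N_k\big]+O(\lambda^5).\;}
\label{eq:torque}
\end{equation}

The constraint $\nabla_iX^\R_{i0}=\dot X^\R_{00}$ was not used above and provides a check. Take the trace in $ij$ instead of the antisymmetric part. The weight-4 terms must now be kept and re-expanded about $z(\tau)$. The contributions of $A_0$, of the terms containing $Q$, and of $W$ are $\lambda^3$ times the $\tau$-derivatives of
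\[
-\frac{13E^2}{240},\qquad\frac{5E^2}{12}+\frac{B^2}{24},\qquad-\frac{E^2}{240}+\frac{B^2}{40}.
\]
Their sum is $43E^2/120+B^2/15$, in agreement with Eq.~\eqref{eq:XR}.

\section{Conservative effects\label{sec:cons}}

We now apply these local equations of motion to circular equatorial orbits around a Kerr BH with $|a|<M$. The orbital frequency $\Omega$ is positive, and $a<0$ describes retrograde motion. The Yukawa fields are $O(\lambda^\infty)$ away from the body, so they alter neither the parameters of the BH nor the normalisation of time. Their contributions, denoted by $\delta$, add to the GR shifts. We set $M=1$ in intermediate steps.

It is convenient to use $\bO=\Omega/(1-a\Omega)$ and $\bL=L-a\mathcal E$, where $\mathcal E$ and $L$ are the specific energy and angular momentum. Any circular orbit of Boyer--Lindquist radius $r$, geodesic or not, has
\begin{equation}
\frac{\dd\tau}{\dd t}=(1-a\Omega)\,\zeta,\qquad
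\zeta^2=1-\frac2r-r^2\bO^2+2a\bO,\qquad
\sinh\beta=\frac{r\bO-a/r}{\zeta},
\label{eq:circ}
\end{equation}
where $\beta$ is its rapidity relative to the Carter frame. Let $y=\sinh^2\beta$. Geodesics satisfy $\partial_r\zeta=0$, that is, $r=\bO^{-2/3}$. We label orbits by the invariants
\[
v=(M\bO)^{1/3},\qquad b=av/M.
\]
On a geodesic, $r=M/v^2$ and
\begin{equation}
\zeta^2=1-3v^2+2bv^2,\qquad y=\frac{\bL^2}{r^2}=\frac{v^2(1-b)^2}{\zeta^2}.
\label{eq:geo}
\end{equation}

Take $e_1$ radially outward, $e_2$ along the motion and $e_3=e_1\times e_2$. Boosting the Carter-frame field $E=r^{-3}\mathrm{diag}(-2,1,1)$, $B=0$, gives the familiar components \cite{Tidal}
\begin{equation}
E=r^{-3}\,\mathrm{diag}(-2-3y,\;1,\;1+3y),\qquad B_{13}=B_{31}=-3r^{-3}\sinh\beta\cosh\beta.
\label{eq:tides}
\end{equation}
Hence $B^2=18y(1+y)/r^6$ and $E^2=B^2+6/r^6$. Equation~\eqref{eq:action} becomes
\begin{equation}
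\ell=\frac{3\Lambda}{40}\,\frac{c_1+c_2\,y(1+y)}{r^6},\qquad\Lambda\equiv\alpha\eta\Big(\frac\lambda M\Big)^3,
\label{eq:ell}
\end{equation}
with $(c_1,c_2)=(1,1)$ for spin 0 and $(21,76)$ for spin 2. Below we omit corrections of order $\alpha\eta(\lambda/M)^5$.

\subsection{ISCO shift}

We locate the ISCO from the redshift, as is done in GR \cite{Isoyama}. Here the argument is elementary, because the Lagrangian \eqref{eq:action} depends only on position and velocity.

At fixed $\Omega$, a circular orbit extremises $(1-\ell)\,\dd\tau/\dd t$ with respect to $r$. The extremal value is $\mathcal E-\Omega L$ and its $\Omega$-derivative is $-L$, where $\mathcal E$ and $L$ are now the conserved charges of Eq.~\eqref{eq:action}. Dividing by $1-a\Omega$,
\[
H(\bO)\equiv\mathcal E-\bO\bL=\zeta\,(1-\ell),\qquad H'=-\bL.
\]
To first order, $\zeta$ and $\ell$ take their geodesic values, since $\zeta$ is stationary in $r$. The radial frequency vanishes where the minimum and the maximum of the effective potential merge, that is, where $L$ is stationary along the circular family. As $\dd\bL=(1-a\Omega)\,\dd L$, this condition is $H''=0$. Therefore
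\begin{equation}
\delta\bO_{\rm isco}=\frac{(\zeta\ell)''}{\zeta'''}\qquad\text{at}\quad\zeta''=0.
\label{eq:cond}
\end{equation}

On geodesics, $\zeta^2=1-3\bO^{2/3}+2a\bO$ and $\zeta'=-\bL$. Differentiating twice shows that $\zeta''=0$ means $y=1/3$, or
\begin{equation}
v^{-2}=6-8b+3b^2,\qquad-\tfrac13<b<1.
\label{eq:geoisco}
\end{equation}
At this point $\bL'=0$, and one more derivative gives
\[
\frac{\bO\zeta'}{\zeta}=-\frac1{3(1-b)},\qquad
\frac{\bO^2\bL''}{\bL}=\frac4{9(1-b)},\qquad
\frac{\bO^3\zeta'''}{\zeta}=-\frac4{27(1-b)^2}.
\]
The term $\ell_n$ of Eq.~\eqref{eq:ell} containing $y^n$ is proportional to $\bL^{2n}\bO^{k}$, with $k=4+4n/3$. Hence
\[
\frac{\bO^2(\zeta\ell_n)''}{\zeta}=\ell_n\Big[k(k-1)-\frac8{3(1-b)}\Big],\qquad
k(k-1)=12,\ \frac{208}9,\ \frac{340}9\quad\text{for}\quad n=0,1,2.
\]
Summing the three terms in Eq.~\eqref{eq:cond},
\[
\frac{\delta\bO}{\bO}=-\frac\Lambda{40}\,v^{12}(1-b)\big[c_1(189-243b)+c_2(217-241b)\big].
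\]
Finally, $\delta\Omega/\Omega=(\delta\bO/\bO)/(1+bv^2)$, so that
\begin{equation}
\boxed{\;\frac{\delta\Omega_{\rm isco}}{\Omega_{\rm isco}}=-\frac\Lambda{40}\,\frac{v^{12}(1-b)}{1+bv^2}\times
\begin{cases}406-484\,b&\text{(spin 0)},\\ 20461-23419\,b&\text{(spin 2)}.\end{cases}\;}
\label{eq:isco}
\end{equation}
Here $v$ and $b$ are related by Eq.~\eqref{eq:geoisco}, and $a/M=b/v$. A mode with $\alpha>0$ lowers the ISCO frequency, unless $a/M$ exceeds about $0.993$ for spin 0 or $0.996$ for spin 2.

\subsection{Spin precession}

The precession per radian of orbital motion is $\psi=1-\varpi/\Omega$. Here $\varpi$ is the rate, per unit $t$, at which the co-rotating frame turns relative to the spin \cite{Dolan}. At fixed $\Omega$, the force changes $\psi$ by displacing the orbit, while the torque changes it directly.

Let $\xi=(\partial_t+\Omega\partial_\varphi)/(1-a\Omega)$, a Killing vector of norm $\zeta$. In the equatorial plane
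\[
\xi_\mu\dd x^\mu=-(1-2/r+a\bO)(\dd t-a\,\dd\varphi)+(r^2\bO-a)\,\dd\varphi,
\]
which gives
\begin{equation}
\tfrac12\nabla_\mu\xi_\nu\nabla^\mu\xi^\nu=\bO^2\Big(1-\frac2r\Big)-\frac1{r^4}+\frac{2a\bO}{r^3}.
\label{eq:killing}
\end{equation}
This invariant is $\zeta^2$ times the squared vorticity minus the squared acceleration of the orbits of $\xi$. Neglecting $f^2$, it equals $\bO^2(1-\psi)^2$ for a Fermi--Walker transported spin. On a geodesic we recover $\psi=1-\zeta$, and the co-rotating frame turns at the proper rate $\bO$.

By Eq.~\eqref{eq:killing}, a displacement $\delta r$ changes $\psi$ by $-3(1-b)\,\delta r/(\zeta r^2)$. By Eq.~\eqref{eq:circ}, it requires the covariant radial acceleration $f_r=\partial_r\ln\zeta=-3\,\delta r/(\zeta^2r^3)$. Adding the torque,
\begin{equation}
\delta\psi=\zeta\Big[(1-b)\,rf_r+\frac{\omega_3}{\bO}\Big].
\label{eq:dpsi}
\end{equation}
This relation does not rely on the short-range expansion.

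For the action \eqref{eq:action}, $f_r=\partial_r\ell$ at fixed $\Omega$. Equation~\eqref{eq:circ} gives $r\partial_ry=2y(1+b)/(1-b)$ on a geodesic, so
\begin{equation}
(1-b)\,rf_r=-\frac{3\Lambda}{20}\,v^{12}\Big\{3c_1(1-b)+c_2\,y\big[2+y-b(4+5y)\big]\Big\}.
\label{eq:fr}
\end{equation}

For the torque, note that the tensors \eqref{eq:tides} rotate about $e_3$ at the proper rate $\bO$. Thus $\dot E_{12}=\bO(E_{11}-E_{22})$ and $\dot B_{23}=\bO B_{13}$, and
\[
U_3+V_3=\bO\big[(E_{11}-E_{22})^2+B_{13}^2\big]=9\bO^5(1+y)(1+2y).
\]
Along $e_1$, the unit vector $\xi/\zeta$ changes at the rate $\bO e_2$, while $e_3$ is parallel. With Eq.~\eqref{eq:bianchi},
\begin{align*}
E_{13|3}=E_{33|1}-\dot B_{23}&=\big(\zeta\cosh\beta\;\partial_r-\bO\,\partial_\beta\big)E_{33}-\bO B_{13}\\
&=-\frac{3\zeta\cosh\beta}{r^4}\,\frac{1+2y-b(1+5y)}{1-b}.
\end{align*}
Here $\partial_r$ is taken at fixed $\Omega$, $\partial_\beta$ at fixed $r$, and $\zeta\cosh\beta=(g^{rr})^{1/2}$. Therefore
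\[
P_3=2B_{13}E_{13|3}=18\bO^5(1+y)\big[1+2y-b(1+5y)\big].
\]
The Kerr invariant $E^2-B^2+2iE_{ij}B_{ij}=6/(r-ia\cos\theta)^6$ gives $P_3+N_3=18a/r^8=18b\bO^5$. Equation~\eqref{eq:torque} then yields, for spin 2,
\begin{equation}
\frac{\omega_3}{\bO}=\frac{9\Lambda}{80}\,v^{12}\Big\{(1+y)\big[113(1+2y)-94b(1+5y)\big]-72b\Big\}.
\label{eq:om3}
\end{equation}
Substituting Eqs.~\eqref{eq:fr} and \eqref{eq:om3} in Eq.~\eqref{eq:dpsi}, we obtain
\begin{equation}
\boxed{\;\delta\psi=\frac{3\Lambda}{80}\,v^{12}\zeta\times
\begin{cases}-4\big[3+2y+y^2-b\,(3+4y+5y^2)\big]&\text{(spin 0)},\\[2pt]
87+409y+374y^2-b\,(246+476y-110y^2)&\text{(spin 2)},\end{cases}\;}
\label{eq:psi}
\end{equation}
with $\zeta$ and $y$ given by Eq.~\eqref{eq:geo}.

\subsection{ISCO shift and spin precession in a Schwarzschild background}

For $a=0$ the ISCO has $v^2=1/6$. Including the GR value \cite{BarackSago} and summing over the modes, the total frequency shift is
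\begin{equation}
\frac{\Delta\Omega_{\rm isco}}{\Omega_{\rm isco}}=\eta\Bigg[0.2512(4)
-\frac{203}{933120}\sum_{\text{spin }0}\frac{\alpha\lambda^3}{M^3}
-\frac{20461}{1866240}\sum_{\text{spin }2}\frac{\alpha\lambda^3}{M^3}\Bigg].
\label{eq:schw}
\end{equation}
In quadratic gravity, the correction inside the bracket is $(40922\lambda_2^3-203\lambda_0^3)/(2799360M^3)$. The $f(R)$ result is the case $\lambda_2=0$. With $v=(M\Omega)^{1/3}$, the precession shifts are
\begin{equation}
\delta\psi^{(0)}=-\frac{3\Lambda}{20}\,\frac{v^{12}(3-16v^2+22v^4)}{(1-3v^2)^{3/2}},\qquad
\delta\psi^{(2)}=\frac{3\Lambda}{80}\,\frac{v^{12}(87-113v^2-70v^4)}{(1-3v^2)^{3/2}}.
\end{equation}
For equal $\alpha$, the two spins shift the ISCO in the same direction but the precession in opposite directions, although their Newtonian potentials are identical.

The opposite case of a massless scalar follows from published data. Reference~\cite{DiazRivera} gives $\delta\Omega_{\rm isco}/\Omega_{\rm isco}=0.0291657\,\alpha\eta$. It also gives $f_r=1.6772834\times10^{-4}\,\alpha m/M^2$ at $r=6M$. Since a scalar exerts no torque, Eq.~\eqref{eq:dpsi} turns this force into $\delta\psi=7.116\times10^{-4}\,\alpha\eta$.

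The ansatz of \cite{Ventriglia} changes the ISCO shift by $-0.2512\,\alpha\eta$ at linear order in $\alpha$. It agrees with neither regime. That ISCO formula is the GR one with both masses multiplied by $1+\alpha$, so its $\alpha$-dependence disappears once it is written in terms of the measured masses.

\section{Detectability\label{sec:det}}

The effects found here cannot be absorbed in the masses. For example, $\delta\psi$ scales as $v^{12}$ at low frequency, whereas a change of $M$ alters $\psi$ at order $v^2$. The force is instead that of a tidally deformable body. In the usual normalisation $\frac14\mu_2E^2$ of the Lagrangian \cite{BDF}, the deformability is $\mu_2=\alpha m^2\lambda^3/20$ for spin 0, and 21 times larger for spin 2.

Relative to the GR self-force shift, the corrections in Eq.~\eqref{eq:schw} are $-8.7\times10^{-4}\alpha(\lambda/M)^3$ for spin 0 and $-4.4\times10^{-2}\alpha(\lambda/M)^3$ for spin 2. Take $M=10^6M_\odot\simeq1.5\times10^9\,$m. At the lower end $\lambda\sim10^2\,$m of the range quoted in \cite{Ventriglia}, $(\lambda/M)^3\simeq3\times10^{-22}$. Even at $\lambda=M/10$, the leading spin-2 correction is only about $4\times10^{-5}\alpha$ of the GR shift.

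The whole conservative GSF contributes to the inspiral phase at order $\eta^0$ \cite{BarackPound}. These numbers therefore suggest that LISA could use the two benchmarks only for ranges comparable to $M$ or longer. This is an order-of-magnitude estimate, not a parameter-estimation study.

\section*{Discussion and conclusions}

We have derived from the field equations the self-force and the self-torque of short-range Yukawa modes. The result covers massive ST gravity, $f(R)$ gravity and quadratic gravity. Equations~\eqref{eq:action} and \eqref{eq:torque} hold on every vacuum geodesic, so they apply directly to eccentric and inclined Kerr orbits. For circular equatorial orbits they give the two benchmarks in closed form. The dissipative first-order force of these modes vanishes faster than any power of $\lambda$, in line with \cite{Antoniou}, but the conservative force is suppressed only by $\lambda^3$.

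The derivation has three limits. It is of first order in $m$ and treats the body as a point, so both $m$ and the size of the body must be small compared with $\lambda$. The series is asymptotic for a fixed geodesic and a fixed time interval; it does not describe resonances with long-lived bound states of the massive field, or instabilities of the background, on times that grow as $\lambda\to0$. Finally, it does not cover $\lambda\gtrsim M$, which calls for a numerical solution of Eqs.~\eqref{eq:fields}. Equation~\eqref{eq:dpsi} remains available there, and Eqs.~\eqref{eq:isco} and \eqref{eq:psi} provide the short-range limit against which to test such a calculation.

\begin{thebibliography}{99}
\bibitem{LISA} P. Amaro-Seoane \emph{et al.}, arXiv:1702.00786.
\bibitem{BarackPound} L. Barack and A. Pound, Rep. Prog. Phys. \textbf{82}, 016904 (2019), arXiv:1805.10385.
\bibitem{PPV} E. Poisson, A. Pound and I. Vega, Living Rev. Relativ. \textbf{14}, 7 (2011), arXiv:1102.0529.
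\bibitem{BarackSago} L. Barack and N. Sago, Phys. Rev. D \textbf{81}, 084021 (2010), arXiv:1002.2386.
\bibitem{Dolan} S. R. Dolan, N. Warburton, A. I. Harte, A. Le Tiec, B. Wardell and L. Barack, Phys. Rev. D \textbf{89}, 064011 (2014), arXiv:1312.0775.
\bibitem{Ventriglia} V. Ventriglia, \emph{Gravitational self-force and conservative effects: a testing ground for theories of gravity}, arXiv:2111.00542.
\bibitem{DiazRivera} L. M. Diaz-Rivera, E. Messaritaki, B. F. Whiting and S. Detweiler, Phys. Rev. D \textbf{70}, 124018 (2004), arXiv:gr-qc/0410011.
\bibitem{WarburtonBarack} N. Warburton and L. Barack, Phys. Rev. D \textbf{83}, 124038 (2011), arXiv:1103.0287.
\bibitem{Zimmerman} P. Zimmerman, Phys. Rev. D \textbf{92}, 064051 (2015), arXiv:1507.04076.
\bibitem{Spiers} A. Spiers, A. Maselli and T. P. Sotiriou, Phys. Rev. D \textbf{109}, 064022 (2024).
\bibitem{Barsanti26} S. Barsanti, O. Burke, A. Maselli, T. P. Sotiriou, A. Spiers and N. Warburton, arXiv:2607.09310.
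\bibitem{Barsanti23} S. Barsanti, A. Maselli, T. P. Sotiriou and L. Gualtieri, Phys. Rev. Lett. \textbf{131}, 051401 (2023).
\bibitem{Zi} T. Zi, S. Kumar, G. Li, J.-K. Zhao, B.-M. Gu and F.-W. Shu, arXiv:2606.27429.
\bibitem{Antoniou} G. Antoniou, L. Gualtieri and P. Pani, arXiv:2604.01631.
\bibitem{Rosenthal} E. Rosenthal, \emph{Massive-field approach to the scalar self force in curved spacetime}, arXiv:gr-qc/0309103.
\bibitem{Popov} A. A. Popov, \emph{Renormalization for self-potential of a scalar charge in static space-times}, arXiv:1111.3438.
\bibitem{AFO} W. G. Anderson, \'E. \'E. Flanagan and A. C. Ottewill, Phys. Rev. D \textbf{71}, 024036 (2005).
\bibitem{OttewillWardell} A. C. Ottewill and B. Wardell, Phys. Rev. D \textbf{77}, 104002 (2008), arXiv:0711.2469.
\bibitem{DW} S. Detweiler and B. F. Whiting, Phys. Rev. D \textbf{67}, 024025 (2003).
\bibitem{SotiriouFaraoni} T. P. Sotiriou and V. Faraoni, Phys. Rev. Lett. \textbf{108}, 081103 (2012), arXiv:1109.6324.
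\bibitem{Stelle} K. S. Stelle, Gen. Relativ. Gravit. \textbf{9}, 353 (1978).
\bibitem{DH} J. J. Duistermaat and L. H\"ormander, Acta Math. \textbf{128}, 183 (1972); for systems, N. Dencker, J. Funct. Anal. \textbf{46}, 351 (1982).
\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization} (EMS, 2007), arXiv:0806.1036.
\bibitem{Wong} R. Wong, \emph{Asymptotic Approximations of Integrals} (Academic Press, 1989).
\bibitem{DeWitt} B. S. DeWitt, \emph{Dynamical Theory of Groups and Fields} (Gordon and Breach, 1965).
\bibitem{BV} A. O. Barvinsky and G. A. Vilkovisky, Phys. Rep. \textbf{119}, 1 (1985).
\bibitem{Symmetry} V. Moretti, Commun. Math. Phys. \textbf{212}, 165 (2000); for vector bundles, W. Kami\'nski, arXiv:1904.03708.
\bibitem{BDF} D. Bini, T. Damour and G. Faye, Phys. Rev. D \textbf{85}, 124034 (2012), arXiv:1202.3565.
\bibitem{Tidal} J.-A. Marck, Proc. R. Soc. London A \textbf{385}, 431 (1983); S. R. Dolan, P. Nolan, A. C. Ottewill, N. Warburton and B. Wardell, Phys. Rev. D \textbf{91}, 023009 (2015).
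\bibitem{Isoyama} A. Le Tiec, E. Barausse and A. Buonanno, Phys. Rev. Lett. \textbf{108}, 131103 (2012); S. Isoyama \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 161101 (2014).
\end{thebibliography}
\end{document}
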